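\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\intk}{\operatorname{int}K}
\newcommand{\Move}{\mathsf{Move}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}

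\title{Bouncing Walks and Dikin Ellipsoids:\\ A $d\sqrt\nu$ Interior-Point Method for Logconcave Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given any $\nu$-self-concordant barrier for a convex set in $\R^d$, the interior-point method (IPM) minimizes a linear function in about $\sqrt\nu$ Newton steps. Kook and Vempala gave a sampling counterpart that takes $\Ot(d\max(d,\nu,\bar\nu))$ steps of the Dikin walk. Here $\bar\nu$ is a symmetry parameter, and the barrier must satisfy three further regularity conditions.

We show that ordinary self-concordance suffices and gives a better bound. An exponential distribution on the set can be sampled, without a warm start or prior rounding, from $\Ot(d\sqrt\nu)$ evaluations of the barrier and its gradient and $\Ot(\sqrt d)$ evaluations of its Hessian. The result extends to relatively smooth convex potentials. For truncated cones of $p\times p$ positive semidefinite matrices, it lowers the best known count from $\Ot(p^4)$, which assumed a warm start, to at most $\Ot(p^3)$. For polytopes with $m$ constraints, a variant runs in time $\Ot(m^2d^{\omega-3/2})$, a factor of $\sqrt d$ below the recent bound of Gu, Shi, Tian and Yang. This is subcubic when $m=\mathcal O(d)$. The main new ingredient is that the Dikin ellipsoids at polylogarithmically many samples, once averaged, round the distribution well enough for a reflecting sampler.
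\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we want a random symmetric $p\times p$ matrix with the following law:
\[
\text{sample } X\sim\exp(-\ip{A,X})\qquad\text{s.t. } X\succeq0,\quad X_{ii}\le1\ \ \forall i\in[p]\,.
\]
The feasible set has dimension $d=p(p+1)/2$ and a barrier with parameter $\nu=2p$, so the IPM \emph{minimizes} $\ip{A,X}$ over it in $\Ot(\sqrt p)$ steps. Sampling has been far more expensive. The sampling IPM of \citet{KV24} takes $\Ot(p^5)$ steps of the Dikin walk, and \citet{CK26} obtain $\Ot(p^4)$ when a warm start is supplied. Two losses are responsible. Both analyses require a strongly self-concordant barrier, and $-\log\det$ has this property only after multiplication by a factor of order $p$. Both bounds are also linear in the parameter of the inflated barrier, whereas optimization pays a square root.

Can one sample with the same barrier that one uses to optimize, and pay only $\sqrt\nu$? We study this question in the generality of the sampling IPM.

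\begin{problem}
Let $K\subset\R^d$ be closed and convex, with non-empty interior and no straight line, and let $\phi$ be a $\nu$-self-concordant barrier for $K$. Let $f\in C^2(\intk)$ satisfy $\int_Ke^{-f}<\infty$ and $\alpha\nabla^2\phi\preceq\nabla^2f\preceq\beta\nabla^2\phi$ for known $0\le\alpha\le\beta<\infty$. The goal is to
\begin{equation}\label{eq:problem}
\text{sample } x\sim\pi\propto e^{-f}\,\mathbf 1_K\,.
\end{equation}
\end{problem}

Linear $f$ is the central case, since a structured convex potential becomes linear once its epigraph is added to the constraints. For linear $f$ we solve the problem with $\Ot(d\sqrt\nu)$ barrier evaluations, which is $\Ot(p^{2.5})$ in the example. In \S\ref{sec:walk} we analyze the inner sampler, a particle that falls under gravity and bounces. In \S\ref{sec:ipm} we use Dikin ellipsoids to choose its coordinates and run it along a central path of measures. Applications are in \S\ref{sec:examples}, and deferred proofs are in \S\ref{sec:proofs}.

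\subsection{Warm-up: self-concordance and the bouncing walk}

We write $g=\nabla^2\phi$, $\|u\|_x^2=u^\T g(x)u$ and $\|u\|_x^{*2}=u^\T g(x)^{-1}u$. The Euclidean norm is $|\cdot|$. The following is all that we assume about $\phi$.

\begin{defn}
A convex $\phi\in C^3(\intk)$ is a \emph{$\nu$-self-concordant barrier}, $\nu\ge1$, if it tends to $\infty$ at $\partial K$ and satisfies $|\mathrm D^3\phi(x)[u,u,u]|\le2\|u\|_x^3$ and $\|\nabla\phi(x)\|_x^{*2}\le\nu$ for all $x\in\intk$ and $u\in\R^d$.
\end{defn}

\paragraph{The lift.}
Let $V=V_1+\dots+V_N$ be a sum of convex $C^1$ functions on $\R^d$, and let $\mu\propto e^{-V}$. We give each term a height $z_i\in\R$ and a weight $\gamma_i>0$. Put $n=d+N$, $y=(x,z)\in\R^n$ and $\gamma=(0,\gamma_1,\dots,\gamma_N)\in\R^n$. For a stiffness $M\ge2$, define
\[
h_i(y)=V_i(x)-\gamma_iz_i\,,\qquad w(h)=2\log(1+e^{Mh})\,,\qquad W(y)=\ip{\gamma,y}+\sum_iw(h_i(y))\,.
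\]
One can think of $\gamma$ as gravity and of $w(h_i)$ as a stiff cushion on the graph of $V_i/\gamma_i$. The \emph{lift} of $\mu$ is the logconcave measure $\bar\mu\propto e^{-W}$. Since $W=V(x)+\sum_i(w(h_i)-h_i)$, under $\bar\mu$ the point $x$ has law $\mu$, and the $h_i$ are independent of $x$ and i.i.d.\ with density $\propto e^{h-w(h)}$.

\paragraph{The walk.}
We allow inexact evaluations. An \emph{$\eta$-oracle} is a measurable map that, given $(i,x)$, returns an affine function $\ell\le V_i$ with $\ell(x)\ge V_i(x)-\eta$. With this $\ell$, we approximate $F_i=\nabla[w(h_i)]$ by
\[
\hat F_i(y)=w'\bigl(\ell(x)-\gamma_iz_i\bigr)\,(\nabla\ell,-\gamma_ie_i)\ne0\,.
\]

\begin{alg}[Bouncing walk]\label{alg:walk}
Given $x$, a time $T$ and an integer $J$, repeat the following round $J$ times and output $x$. With probability $\frac12$ do nothing, and otherwise:
\begin{enumerate}[itemsep=1pt]
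\item Draw $h_1,\dots,h_N\sim e^{h-w(h)}$ and set $z_i=(\ell(x)-h_i)/\gamma_i$, with $\ell$ the oracle's answer to $(i,x)$. Draw $v\sim\mathcal N(0,I_n)$ and $t\sim\mathrm{Unif}[0,T]$.
\item For time $t$, follow $\dot y=v$, $\dot v=-\gamma$. For each $i$, at rate $\ip{\hat F_i(y),v}_+$, reflect $v$ in the hyperplane $\hat F_i(y)^\perp$.
\item Keep the $x$-component of the final position.
\end{enumerate}
\end{alg}

A \emph{flight} is a parabolic piece of the trajectory between two consecutive changes of this kind or endpoints of the round.

\subsection{Results}

We work with exact real arithmetic. A \emph{first-order evaluation} at $x$ either reports $x\notin\intk$ or returns $f,\nabla f,\phi,\nabla\phi$ at $x$. Multiplying two $d\times d$ matrices takes $\mathcal O(d^\omega)$ operations, where $\omega<2.372$. For subroutines we use the following notion, which is convenient under composition.

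\begin{defn}\label{def:cost}
A procedure \emph{samples $\mu$ with error $\delta$ and cost $\mathsf C$} if it can be coupled with $X^*\sim\mu$ so that, for some event $\mathcal G$ of probability at least $1-\delta$, the output equals $X^*$ on $\mathcal G$ and $\E[\text{cost}\cdot\mathbf 1_{\mathcal G}]\le\mathsf C$.
\end{defn}

\subsubsection{Bouncing walk (\S\ref{sec:walk})}

The walk pays the square root of a Poincar\'e constant times the average size of the gradient. The Lipschitz constant enters only through a logarithm.

\begin{thm}\label{thm:walk}
Let $V_1,\dots,V_N$ be convex, $C^1$ and $L$-Lipschitz, with $L\ge1$ and $0<\gamma_i\le L$. Let $\delta\in(0,\frac18]$ and $M=1+12800N/\delta^2$. Suppose that $\bar\mu$ has Poincar\'e constant at most $P\ge1$, and put
\[
\Gamma=\sum_i\bigl(\gamma_i+\E_\mu|\nabla V_i|\bigr)\,.
\]
Run Algorithm~\ref{alg:walk} from an initial law $\le4\mu$, with $T=2\sqrt P$, $J=\lceil200\log(6/\delta)\rceil$ and $\eta\le(\delta/nLP)^C$. It samples $\mu$ with error $\delta$, at a cost of $\Ot(1+\sqrt P\,\Gamma)$ flights and $\Ot(N(1+\sqrt P\,\Gamma))$ oracle calls. On $\mathcal G$, every call is within distance $\mathrm{poly}(nLP/\delta)$ of the initial point. Here $\Ot$ hides powers of $\log(nLP/\delta)$.
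\end{thm}

\subsubsection{Sampling IPM (\S\ref{sec:ipm})}

Our main result is the following.

\begin{thm}\label{thm:main}
In the setting of \eqref{eq:problem}, let $\kappa=\frac{\nu\beta+d}{\nu\alpha+d}$, and suppose that we are given $x_0\in\intk$ with
\begin{equation}\label{eq:center}
\bigl\|\nabla\bigl(\tfrac\nu df+\phi\bigr)(x_0)\bigr\|_{x_0}^*\le\tfrac1{16\sqrt d}\,.
\end{equation}
For $\eps\in(0,\frac12)$, Algorithm~\ref{alg:ipm} outputs a point whose law is within $\eps$ of $\pi$ in total variation. In expectation it uses
\[
\Ot\bigl(d\sqrt{\nu+\kappa}\bigr)\ \text{first-order evaluations}\qquad\text{and}\qquad\Ot\bigl(\sqrt d\bigr)\ \text{evaluations of }\nabla^2\phi\,,
\]
where $\Ot$ hides powers of $\log(d\nu\kappa/\eps)$. The remaining arithmetic is $\mathcal O(d^2)$ per first-order evaluation and $\mathcal O(d^\omega)$ per Hessian. In particular, linear $f$ requires $\Ot(d\sqrt\nu)$ evaluations.
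\end{thm}

The corresponding theorem of \citet{KV24} starts from the exact minimizer of $\frac\nu df+\phi$ and states a bound of $\Ot(d\max(d\kappa,\nu,\bar\nu))$ Dikin steps, each with a new Hessian.\footnote{The table of \citet{GSTY26} lists a larger cold-start count for that algorithm on polytopes. We compare with the smaller bound stated in arXiv:2307.12943, and our proofs do not rely on it.} It assumes strong, lower-trace and average self-concordance, as well as $\bar\nu$-symmetry. Theorem~\ref{thm:main} removes these four assumptions, and its bound is smaller by a factor of at least $\sqrt d$, up to logarithms, for all values of the parameters. For linear $f$, condition \eqref{eq:center} asks for a point near the central path, which the optimization IPM provides.

\paragraph{Rounding from a few samples.}
The walk uses one fixed Euclidean structure, so it needs good coordinates. An empirical covariance matrix would require at least $d$ samples, which is more than we can afford. The barrier gives a substitute. Call $V\in C^2(\intk)$ \emph{$(a,b)$-regular} if $a>0$, $ag\preceq\nabla^2V\preceq bg$ and $\int_Ke^{-V}<\infty$. Let $\Psi=C\log(d+1)$ be the constant in \eqref{eq:kls} below.

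\begin{thm}\label{thm:round}
Let $V$ be $(a,b)$-regular. Let $X_1,\dots,X_k$ be i.i.d.\ from $\mu\propto e^{-V}$, where $k=\lceil24\Psi\log(d/\delta)\rceil$, and set
\begin{equation}\label{eq:S}
\bar X=\frac1k\sum_jX_j\,,\qquad S=\frac6{ak}\sum_jg(X_j)^{-1}\,.
\end{equation}
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item With probability at least $1-\delta$, $\cov\mu\preceq S$.
\item If $V'$ is $(a',b)$-regular and $V'(X_j)\le\min V'+E$ for all $j$, then $V'(\bar X+S^{1/2}u)\le\min V'+4E$ whenever $|u|\le r:=\sqrt{a/6k}\,\min(\frac12,\sqrt{E/b})$.
\end{enumerate}
\end{thm}

\paragraph{Where $d\sqrt\nu$ comes from.}
Consider $e^{-f-a\phi}$ for linear $f$ and $a\le d$. After the rounding of Theorem~\ref{thm:round}, the covariance is at most $I$, and a level set of height about $d$ contains a ball of radius about $\sqrt a$. The average gradient is then at most about $d/\sqrt a$, and by Theorem~\ref{thm:walk} this is the cost of one sample. Halving $a$ takes about $\sqrt{a\nu}$ annealing steps. The product is $d\sqrt\nu$ at every scale.

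\subsubsection{Examples (\S\ref{sec:examples})}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
Target & \citet{KV24} & Later bound & This paper\\
\midrule
General barrier, linear $f$ & $d\max(d,\nu,\bar\nu)$ & $d\bar\nu$ (warm start) & $d\sqrt\nu$\\
Truncated $p\times p$ PSD cone & $p^5$ & $p^4$ (warm start) & $\min(p^2\sqrt{p+m},\,p^3)$\\
Truncated second-order cone & $d(m+d)$ & & $d\sqrt{m+1}$\\
Entropy potential on a polytope & $d(m+d^2)$ & & $d\sqrt{m+d}$\\
\midrule
Polytope, arithmetic operations & & $m^2d^{\omega-1}$ & $m^2d^{\omega-3/2}$\\
\bottomrule
\end{tabular}
\caption{Barrier evaluations (first four rows) and running time (last row), without logarithmic factors. There are $m$ linear constraints. The warm-start bounds are from \citet{CK26}, and the polytope bound is from \citet{GSTY26}. The earlier bounds in the first row need additional regularity of the barrier.}\label{tab}
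\end{table}

Table~\ref{tab} lists some consequences. For a polytope we can give each constraint its own cushion, which makes a bounce very cheap.

\begin{thm}\label{thm:polytope}
Let $K\subset\R^d$ be given by $m$ linear inequalities, let $\phi$ be the logarithmic barrier, and let $f$ be linear with $\int_Ke^{-f}<\infty$. Given $x_0$ satisfying \eqref{eq:center} with $\nu=m$, one can sample $\pi$ to total variation distance $\eps$ in $\Ot(m^2d^{\omega-3/2})$ expected arithmetic operations.
\end{thm}

For $m=\mathcal O(d)$ this is $\Ot(d^{\omega+1/2})=\Ot(d^{2.872})$. It matches the cost of $\sqrt d$ Newton steps computed from scratch.

\paragraph{Discussion.}
We replace the Dikin walk and prove nothing new about its mixing time. Our method uses gradients of $f$ and $\phi$, while a Dikin step uses their values and a Hessian of $\phi$. This matters only if those gradients are harder to obtain. We do not analyze bit complexity, and we have no lower bound showing that the factor $d$ is needed.

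\subsection{Background and related work}

\paragraph{Sampling with barriers.}
\citet{KN12} introduced the Dikin walk for polytopes. It was extended to other barriers by \citet{Nar16}, \citet{CDWY18} and \citet{LLV20}. The framework of \citet{KV24} is our starting point, and the second and third parts of our annealing path are theirs, as is the use of the Brascamp--Lieb inequality to control it. That path builds on \citet{LV06}, \citet{CV18} and \citet{LV18}. For polytopes, \citet{Kook26} improved the warm-start bound for weighted Dikin walks to $\Ot(d^{9/4})$, and \citet{CK26} and \citet{Lu26} reached $\Ot(d^2)$. The general theorem of \citet{CK26} gives $\Ot(d\bar\nu)$ steps from a warm start, under strong self-concordance, symmetry and a trace condition.

\paragraph{Polytopes.}
Riemannian Hamiltonian Monte Carlo mixes in $\Ot(md^{2/3})$ steps with the logarithmic barrier \citep{LV18} and in $\Ot(m^{1/3}d^{4/3})$ exact steps with Lewis weights \citep{GKV24}. \citet{GSTY26} sample uniformly from a cold start in $\Ot(m)$ iterations of cost $\mathcal O(md^{\omega-1})$. Their method uses the fact that the logarithmic barrier is a log-Laplace transform. For $m<d^{3/2}$ their iteration count is below the evaluation count of Theorem~\ref{thm:main}. Theorem~\ref{thm:polytope} improves their running time for every $m$.

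\paragraph{Reflecting samplers.}
Algorithm~\ref{alg:walk} combines the billiard walk \citep{PG14}, the factorized bouncy particle sampler \citep{BVD18} and the epigraph lift \citep{KV24,KV25}. Relaxation in time $\sqrt P$ is a known feature of kinetic dynamics \citep{CLW23,LW22,EL24}, and our test function comes from that literature. The closest result to Theorem~\ref{thm:walk} is due to \citet[Appendix C]{LPST26}. They prove $\sqrt P$ relaxation for reflected dynamics in a convex body, simulate it with $\Ot(d^2)$ membership queries per unit time from a warm start, and extend this to logconcave measures. We therefore make no claim to the square-root speedup itself. We give a full proof because we need several walls and inexact gradients.

\paragraph{Rounding and annealing.}
With function values alone, \citet{KV26} sample near-isotropic logconcave measures from a cold start in $\Ot(d^{2.5})$ queries. We control annealing steps through R\'enyi moments as they do. Preconditioning one group of particles by another is standard in ensemble samplers \citep{GW10,LMW18}. To our knowledge, Theorem~\ref{thm:round} and the resulting bounds in Theorems~\ref{thm:main} and~\ref{thm:polytope} are new.

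\subsection{Preliminaries and notation}

The letter $C$ denotes sufficiently large universal constants, and $a\lesssim b$ means $a\le Cb$. We identify a measure with its density.

\paragraph{Self-concordance.}
Let $\zeta(t)=t-\log(1+t)$ and $D_\phi(x',x)=\phi(x')-\phi(x)-\ip{\nabla\phi(x),x'-x}$. The following facts are in \citet[\S5.1 and \S5.3]{Nes18}. The matrix $g$ is positive definite, $e^{-\phi/\nu}$ is concave, and for $x,x'\in\intk$,
\begin{equation}\label{eq:sc-low}
D_\phi(x',x)\ge\zeta(\|x'-x\|_x)\,,\qquad D_\phi(x',x)\ge\zeta\bigl(\|\nabla\phi(x')-\nabla\phi(x)\|_{x'}^*\bigr)\,.
\end{equation}
If $\|u\|_x<1$, then
\begin{equation}\label{eq:sc-up}
x+u\in\intk\qquad\text{and}\qquad D_\phi(x+u,x)\le\zeta(-\|u\|_x)\,.
\end{equation}
We have $\zeta(t)\le t^2$ for $|t|\le\frac12$, and $\zeta(t)\ge\min(t,t^2)/4$ for $t\ge0$. Hence, for $t\ge0$,
\begin{equation}\label{eq:zeta}
\zeta(t)\le D\quad\Longrightarrow\quad t^2\le4D+16D^2\ \text{ and }\ t\le2\sqrt D+4D\,.
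\end{equation}

\paragraph{Logconcave measures.}
Let $\mu\propto e^{-V}$ be logconcave on $\R^d$. Its Poincar\'e constant $C_P(\mu)$ is the least $P$ such that $\var_\mu F\le P\,\E_\mu|\nabla F|^2$ for all locally Lipschitz $F\in L^2(\mu)$. \citet{Kla23} proved that
\begin{equation}\label{eq:kls}
C_P(\mu)\le C\log(d+1)\,\|\cov\mu\|_{\mathrm{op}}\,.
\end{equation}
If $V$ is $C^2$ with $\nabla^2V\succ0$ on its open convex domain, then \citep{BL76}
\begin{equation}\label{eq:bl}
\var_\mu F\le\E_\mu\bigl[\nabla F^\T(\nabla^2V)^{-1}\nabla F\bigr]\,.
\end{equation}
We also use
\begin{equation}\label{eq:level}
\E_\mu V\le\inf V+d\,,\qquad\var_\mu V\le d\,,\qquad\mu(V>\inf V+2d+2t)\le e^{-t}\,.
\end{equation}
For the first two bounds see \citet{FMW16}. The third follows from $\E_\mu e^{(V-\inf V)/2}\le2^d$, obtained by dilating about a minimizer. A logconcave real variable with standard deviation $\sigma$ has density at most $1/\sigma$, and it is more than $t\sigma$ from its mean with probability at most $e^{1-t}$ \citep[\S5]{LV07}.

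\paragraph{Matrix Chernoff bound.}
If $0\preceq A_j\preceq RI_d$ are independent and $\sum_j\E A_j\succeq\theta I_d$, then $\sum_jA_j\succeq\frac\theta2I_d$ with probability at least $1-de^{-\theta/8R}$ \citep{Tro12}.

\section{Mixing of the bouncing walk}\label{sec:walk}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:walk}, and $\|\cdot\|$ is the $L^2$ norm under $\Pi=\bar\mu\otimes\mathcal N(0,I_n)$. The density $e^{h-w(h)}=e^h(1+e^{Mh})^{-2}$ is within a factor of $4$ of $\min(e^h,e^{(1-2M)h})$, so it can be sampled by rejection. It satisfies
\begin{equation}\label{eq:wall}
\E h^2\lesssim1\,,\qquad\E w'(h)=1\,,\qquad\E\frac{w'(h)^2}{w''(h)}=2\,\E e^{Mh}=\frac2{M-1}\,.
\end{equation}
The second identity is integration by parts, and the third is a Beta integral in the variable $e^{Mh}$. Since $0<w'<2M$, we have $|F_i|,|\hat F_i|\le3ML$, and $W$ is Lipschitz with constant $\bar L=4NML$.

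\subsection{Stationarity and a weak spectral gap}

We compare the walk with an \emph{ideal walk} that differs in two ways. It sets $z_i=(V_i(x)-h_i)/\gamma_i$ exactly. It also \emph{flips} $v$ to $-v$ at rate $\ip{F_0(y),v}_+$, where $F_0=\sum_{i\ge1}(F_i-\hat F_i)$. Let $\mathsf e=\sum_{i\ge1}|F_i-\hat F_i|$. The next three lemmas are proved in \S\ref{pf:walk}.

\begin{lem}\label{lem:oracle}
If $2MN\eta\le1$, then $\|\mathsf e\|^2\le8n\bar L^2\sqrt{2MN\eta}$.
\end{lem}

\begin{lem}\label{lem:stat}
The continuous-time dynamics of the ideal walk preserves $\Pi$.
\end{lem}

\begin{lem}\label{lem:bochner}
Let $\mathcal Lu=\tr\nabla^2u-\ip{\nabla W,\nabla u}$. For $u\in C_c^\infty(\R^n)$,
\[
\E_{\bar\mu}\Bigl[|\nabla^2u|_F^2+\sum_iw''(h_i)\ip{\nabla h_i,\nabla u}^2\Bigr]\le\|\mathcal Lu\|^2\qquad\text{and}\qquad\|\nabla u\|\le\sqrt P\,\|\mathcal Lu\|\,.
\]
The functions $\mathcal Lu$ are dense in the mean-zero subspace of $L^2(\bar\mu)$.
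\end{lem}

For a hard wall, a field that defines a good test function has to be tangent to the wall. The curvature term in Lemma~\ref{lem:bochner} is the soft form of this condition, and it gives the following estimate.

\begin{lem}[Weak spectral gap]\label{lem:gap}
Let $(y_t,v_t)$ be the stationary ideal dynamics, and let $T=2\sqrt P$. For bounded $\rho:\R^d\to\R$ with $\E_\mu\rho=0$, put $\mathcal E(\rho)=\frac1{2T}\int_0^T\E(\rho(x_t)-\rho(x_0))^2\dd t$. Then
\[
\|\rho\|^2\le48\,\mathcal E(\rho)+8\xi^2\|\rho\|_\infty^2\,,\qquad\text{where }\xi=2\sqrt{2N/(M-1)}+3\sqrt P\,\|\mathsf e\|\,.
\]
\end{lem}

\begin{proof}
For $u\in C_c^\infty(\R^n)$, let $G(y,v)=\ip{v,\nabla u(y)}$ and $\hat v_i=\ip{\hat F_i,v}/|\hat F_i|$. The generator of the dynamics maps $G$ to
\[
v^\T\nabla^2u\,v-\ip{\gamma,\nabla u}-2\sum_i(\hat v_i)_+^2\ip{\hat F_i,\nabla u}-2\ip{F_0,v}_+G\,.
\]
Write this as $A+R$, with $A=v^\T\nabla^2u\,v-\ip{\nabla W,\nabla u}$. Given $y$, the mean of $A$ is $\mathcal Lu$ and its variance is $2|\nabla^2u|_F^2$. Hence $\|A\|\le\sqrt3\,\|\mathcal Lu\|$ by Lemma~\ref{lem:bochner}. Using $\nabla W=\gamma+\sum_{i\ge1}F_i$ and $\E\,2(\hat v_i)_+^2=1$, and then Cauchy--Schwarz, \eqref{eq:wall} and Lemma~\ref{lem:bochner}, we get
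\[
\E|R|\le2\sum_i\E\bigl[w'(h_i)\,|\ip{\nabla h_i,\nabla u}|\bigr]+3\,\E\bigl[\mathsf e\,|\nabla u|\bigr]\le\xi\,\|\mathcal Lu\|\,.
\]
The jump rates, $G$ and $A+R$ are bounded on $[0,T]$ by a polynomial in $|v_0|$, so Dynkin's formula applies. As $\E[\rho(x_0)G(y_0,v_0)]=0$, it reads
\[
\E[\rho(x_0)G(y_T,v_T)]=\int_0^T\E[\rho(x_0)(A+R)(y_t,v_t)]\dd t\,.
\]
By stationarity, the left side is at most $\|\rho\|\,\|\nabla u\|\le\sqrt P\,\|\rho\|\,\|\mathcal Lu\|$. On the right, replace $\rho(x_0)$ by $\rho(x_t)$ in the term containing $A$. This shows that the right side is at least
\[
T\Bigl(\E_{\bar\mu}[\rho\,\mathcal Lu]-\sqrt{6\,\mathcal E(\rho)}\,\|\mathcal Lu\|-\xi\|\rho\|_\infty\|\mathcal Lu\|\Bigr)\,.
\]
Let $\mathcal Lu\to\rho$ in $L^2(\bar\mu)$. We obtain $\frac12\|\rho\|\le\sqrt{6\,\mathcal E(\rho)}+\xi\|\rho\|_\infty$, and squaring finishes the proof.
\end{proof}

Convexity also lets us simulate the bounce times exactly (see \S\ref{pf:walk}).

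\begin{lem}\label{lem:thin}
Suppose that $16M\eta\le1$. For a flight starting at $(y,v)$ and a fixed $i$, the first arrival in $[0,T]$ of the Poisson process with rate $\ip{\hat F_i(y_s),v_s}_+$ can be sampled exactly with $\mathcal O(\log^2(2+nMLT(1+|v|)))$ expected oracle calls. All calls are on the parabola at times in $[0,3T]$.
\end{lem}

\subsection{Mixing time: Proof of Theorem~\ref{thm:walk}}

By Lemma~\ref{lem:oracle} and the choice of $M$ and $\eta$, we have $\xi\le\delta/20$, $4JT\|\mathsf e\|\le\delta/8$ and $JNM\eta\le\delta/8$.

Let $Q$ be the kernel of a non-lazy round of the ideal walk. It preserves $\mu$, and $\mathcal E(\rho)=\|\rho\|^2-\E_\mu[\rho\,Q\rho]$. Let $1+\rho_j$ be the density of the ideal walk with respect to $\mu$ after $j$ rounds. This density remains at most $4$, so $\|\rho_j\|_\infty\le3$. Since $\rho_{j+1}=\frac12(\rho_j+Q^*\rho_j)$ and $Q^*$ is a contraction, Lemma~\ref{lem:gap} gives
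\[
\|\rho_{j+1}\|^2\le\|\rho_j\|^2-\tfrac12\mathcal E(\rho_j)\le\bigl(1-\tfrac1{96}\bigr)\|\rho_j\|^2+\tfrac{72}{96}\xi^2\,.
\]
Thus $\|\rho_J\|^2\le9e^{-J/96}+72\xi^2\le\delta^2$, and the ideal output is within $\delta/2$ of $\mu$ in total variation.

We couple the two walks so that they agree unless a draw of $z$ differs or a flip occurs. The logarithm of the density of $h$ is $2M$-Lipschitz, so a shift by at most $\eta$ changes its law by at most $M\eta$. The draws of $z$ therefore all agree except with probability $\delta/8$. The law of the ideal state is always at most $4\Pi$, so the expected number of flips is at most $4JT\|\mathsf e\|\le\delta/8$. By Markov's inequality, all $J$ initial velocities satisfy $|v|^2\le8nJ/\delta$ except with probability $\delta/8$. Let $\mathcal G$ be the event that none of these failures occurs and that the ideal output equals $X^*$. Reflections preserve speed, so on $\mathcal G$ all speeds and displacements are polynomially bounded.

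By independence and \eqref{eq:wall}, $\E_{\bar\mu}|F_i|=\E_\mu(|\nabla V_i|^2+\gamma_i^2)^{1/2}$. Hence the ideal walk makes at most $4JT(\Gamma+\|\mathsf e\|)$ reflections in expectation, which bounds the flights on $\mathcal G$. To simulate a flight, apply Lemma~\ref{lem:thin} to each $i$ and take the earliest arrival. Conditionally on the past, every flight that starts before a failure uses $\Ot(N)$ calls in expectation. Summing over flights completes the proof.\qed

\section{IPM framework for sampling}\label{sec:ipm}

\subsection{Rounding by Dikin ellipsoids: Proof of Theorem~\ref{thm:round}}

The Brascamp--Lieb inequality gives $\cov\mu\preceq\E(\nabla^2V)^{-1}$. This is not enough for us, because the expectation could be carried by rare points that a few samples would miss. We show that the inequality survives when the inverse Hessian is capped at a logarithmic level. The proof uses the variance decomposition under Gaussian localization, as in \citet{KL22}.

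\begin{lem}\label{lem:capped}
Let $V$ be $(a,b)$-regular, and suppose that $\mu\propto e^{-V}$ has covariance $I$. Then $\E_\mu(\nabla^2V+\Psi^{-1}I)^{-1}\succeq\frac13I$.
\end{lem}

\begin{proof}
Let $X\sim\mu$ and $Y=X+\sqrt\Psi Z$, with $Z$ an independent standard Gaussian. Given $Y=y$, the potential of $X$ is $V(x)+|x-y|^2/2\Psi$. By \eqref{eq:bl}, its conditional covariance satisfies
\[
A_y\preceq\E\bigl[(\nabla^2V(X)+\Psi^{-1}I)^{-1}\mid Y=y\bigr]\preceq\Psi I\,.
\]
Fix $\theta\in\R^d$, and let $F(y)=\E[\ip{\theta,X}\mid Y=y]$. Then $\nabla F(y)=A_y\theta/\Psi$, so $|\nabla F(y)|^2\le\theta^\T A_y\theta/\Psi$. Poincar\'e constants are subadditive under convolution, so the law of $Y$ has constant at most $2\Psi$ by \eqref{eq:kls}. Therefore
\[
|\theta|^2=\E\,\theta^\T A_Y\theta+\var F(Y)\le3\,\E\,\theta^\T A_Y\theta\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
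(i) By affine invariance we may assume $\cov\mu=I$. The matrices $A_j=(ag(X_j)+\Psi^{-1}I)^{-1}$ satisfy $0\preceq A_j\preceq\Psi I$, and $\E A_j\succeq\frac13I$ by Lemma~\ref{lem:capped}. The matrix Chernoff bound gives $\sum_jA_j\succeq\frac k6I$ except with probability $de^{-k/24\Psi}\le\delta$. Finally, $A_j\preceq(ag(X_j))^{-1}$.

(ii) Write $S^{1/2}u=S\theta=\frac1k\sum_ju_j$, where $u_j=\frac6ag(X_j)^{-1}\theta$. Since $\theta^\T S\theta\le r^2$, we have $\|u_j\|_{X_j}^2\le6kr^2/a=\min(\frac14,E/b)$. By \eqref{eq:sc-up} and $\nabla^2V'\preceq bg$,
\[
V'(X_j+u_j)+V'(X_j-u_j)\le2V'(X_j)+2b\|u_j\|_{X_j}^2\le2\min V'+4E\,.
\]
Hence $V'(X_j+u_j)\le\min V'+4E$. Average over $j$ and use convexity.
\end{proof}

\subsection{One step along the path}

Fix a small $\delta>0$. We say that $\mu_0$ is \emph{warm} for $\mu'$ if $\mu_0(\mathrm d\mu_0/\mathrm d\mu'>2)\le\delta$. In that case $\mu_0(A)\le2\mu'(A)+\delta$ for every set $A$, and $\dtv(\mu_0,\mu')\le\frac12+\delta\le\frac23$. The next three lemmas are proved in \S\ref{pf:move}. The first transfers a rounding between nearby measures.

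\begin{lem}\label{lem:compare}
If $\mu,\mu'$ are logconcave and $\dtv(\mu,\mu')\le\frac23$, then $\E_{\mu'}\ell^2\lesssim\E_\mu\ell^2$ for every affine $\ell$. In particular, $\cov\mu'\preceq C\cov\mu$.
\end{lem}

A regular potential is not Lipschitz. For small $a$, a particle could come within $e^{-1/a}$ of $\partial K$ before it bounces, and locating that bounce would be too expensive. We therefore discard the steep tangent planes. For a differentiable convex $V$ with $V(0)=0$, define
\[
\Lambda_V(x)=\ip{\nabla V(x),x}-V(x)\ge0\,.
\]
The tangent plane at $x$ takes the value $-\Lambda_V(x)$ at the origin, and $\Lambda_V$ is non-decreasing along rays from the origin.

\begin{lem}\label{lem:trunc}
Let $V$ be regular, with $V(0)=0$ and $V\ge-H$, and let $B=(d+H)/\delta$. Let $\tilde V\le V$ be convex, $C^1$ and Lipschitz on $\R^d$, with $\tilde V(0)=0$ and $\tilde V=V$ on $\{\Lambda_{\tilde V}<B\}$. Then $\tilde\mu\propto e^{-\tilde V}$ is well defined, and for $\mu\propto e^{-V}$,
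\[
\E_{\tilde\mu}\Lambda_{\tilde V}\le d+H\,,\qquad\mu\le\frac{\tilde\mu}{1-\delta}\,,\qquad\tilde\mu\le\mu\ \text{ on }\{\Lambda_{\tilde V}<B\}\,.
\]
\end{lem}

\begin{lem}\label{lem:radial}
In Lemma~\ref{lem:trunc}, let $V$ be $(a,b)$-regular with $V\le H$ on $\{|x|\le r\}$. Let $\tilde V$ be the supremum of the tangent planes of $V$ at the points where $\Lambda_V\le B$. Then $\tilde V$ satisfies the hypotheses of that lemma, and $r|\nabla\tilde V|\le H+\Lambda_{\tilde V}\le H+B$. An $\eta$-oracle call for $\tilde V$ at $x$ can be answered with a number of first-order evaluations that is logarithmic in $2+|x|+B+b/a+1/a+1/r+1/\eta$.
\end{lem}

We can now define the subroutine $\Move$. Its input is a point $X$, a target potential $V'$, and \emph{anchors} $X_1,\dots,X_k$ together with their parameter $a$. It computes \eqref{eq:S}, passes to affine coordinates in which $\bar X=0$ and $S=I$, and shifts $V'$ so that $V'(0)=0$. It then runs Algorithm~\ref{alg:walk} from $X$ with $N=1$, $\gamma_1=\sqrt d$ and $P=C\log(d+2)$, on the function $\tilde V$ obtained from $V'$ by Lemma~\ref{lem:radial}. There we take $E=2d+2\log\frac1\delta$ and $H=4E$, and $r$ is as in Theorem~\ref{thm:round}.

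\begin{prop}\label{prop:move}
Let $V'$ be $(a',b)$-regular, let $\mu'\propto e^{-V'}$, and let $\mu_0$ be logconcave and warm for $\mu'$. Let the anchors be i.i.d.\ from $\mu\in\{\mu_0,\mu'\}$, whose potential is $(a,b)$-regular with $a\ge a'$. For all anchors outside a set of probability $\mathcal O(k\delta)$, $\Move$ started at an independent $X\sim\mu_0$ samples $\mu'$ with error $\mathcal O(\delta)$, at a cost of
\[
\Ot\Bigl(\frac{d+\sqrt{db}}{\sqrt a}\Bigr)
\]
first-order evaluations. Here $\Ot$ hides powers of $\log(d+b/a'+1/a'+1/\delta)$.
\end{prop}

\begin{proof}
Outside a set of probability $\mathcal O(k\delta)$, the anchors have three properties.
\begin{itemize}[itemsep=1pt]
\item $\cov\mu\preceq S$, by Theorem~\ref{thm:round}(i).
\item $V'(X_j)\le\min V'+E$ for all $j$, by \eqref{eq:level} and warmness.
\item $|(\cov\mu)^{-1/2}(\bar X-\E\bar X)|^2\le d/\delta$, by Markov's inequality.
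\end{itemize}
Fix such anchors and work in the new coordinates. By Theorem~\ref{thm:round}(ii), $V'\ge-H$ everywhere and $V'\le H$ on $\{|x|\le r\}$. Lemmas~\ref{lem:trunc} and~\ref{lem:radial} give $\dtv(\mu',\tilde\mu)\le\delta$ and
\[
\Gamma\le\sqrt d+\frac{d+2H}r=\Ot\Bigl(\frac{d+\sqrt{db}}{\sqrt a}\Bigr)\,.
\]
Two applications of Lemma~\ref{lem:compare} show that $\cov\tilde\mu\preceq CI$. In the lift, $z=(\tilde V(x)-h)/\sqrt d$ has variance $\mathcal O(1)$ by \eqref{eq:level} and \eqref{eq:wall}. The lift thus has covariance $\preceq CI$, and our value of $P$ is valid by \eqref{eq:kls}.

Condition the start on $\{\mathrm d\mu_0/\mathrm d\mu'\le2\}$, which fails with probability at most $\delta$. Its law is then at most $2(1-\delta)^{-2}\tilde\mu\le4\tilde\mu$, so Theorem~\ref{thm:walk} applies. Finally, $\E_{\mu_0}|X|^2\lesssim d/\delta$ by the third property and Lemma~\ref{lem:compare}. Except with probability $\mathcal O(\delta)$, all oracle calls are therefore at points of polynomial norm, and each takes $\Ot(1)$ evaluations by Lemma~\ref{lem:radial}.
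\end{proof}

\subsection{IPM algorithm for sampling}

Let $\delta=(\eps/d\nu\kappa)^C$ and $q=\lceil\log_2(e/\delta)\rceil$. Put $\psi=f+\frac d\nu\phi$ and $D=D_\phi(\cdot,x_0)$, and let
\[
a_3=\alpha+\frac{\delta^2}\nu\,,\qquad a_2=\alpha+\frac d\nu\,,\qquad a_1=\max(256d,a_2)\,,\qquad a_0=\kappa a_1\frac{(40d/\delta)^3}{\delta^2}\,.
\]
Our central path is $\mu_a\propto e^{-V_a}$, followed from $a_0$ down to $a_3$, where
\[
V_a=\begin{cases}
\frac{a_1}{a_2}\psi+(a-a_1)D&\text{if }a>a_1\quad\text{(Phase 1)},\\[2pt]
\frac a{a_2}\psi&\text{if }a_2<a\le a_1\quad\text{(Phase 2)},\\[2pt]
f+(a-\alpha)\phi&\text{if }\alpha\le a\le a_2\quad\text{(Phase 3)}.
\end{cases}
\]
The formulas agree at $a_1$ and $a_2$, and $\mu_\alpha=\pi$. All of these measures are well defined: $f$ grows at least linearly because $e^{-f}$ is integrable, $\phi$ decreases at most logarithmically because $e^{-\phi/\nu}$ is concave, and $D\ge0$. Since $\psi$ is $(a_2,\kappa a_2)$-regular, $V_a$ is $(a,b_a)$-regular for $a>\alpha$, with
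\[
b_a=\kappa\max(a,a_2)\,.
\]

Let $\sigma(a)=C\sqrt d/a$ in Phases 1 and 2, and $\sigma(a)=\sqrt{\nu/a}$ in Phase 3. The step size is $s(a)=1/(2q\sigma(a))$. In Phases 1 and 2, the successor $a^+$ of $a$ is $a-s(a)$, or the lower endpoint of the phase if that is larger. In Phase 3,
\[
a^+=a-s(a)\ \text{ if }a-\alpha>2s(a)\,,\qquad\text{and}\qquad a^+=a_3\ \text{ otherwise}.
\]

\begin{alg}[Sampling IPM]\label{alg:ipm}\leavevmode
\begin{enumerate}[itemsep=1pt]
\item Set $a=a_0$. Draw two teams $\mathcal A,\mathcal B$, each of $k$ independent points from $\mathcal N(x_0,(a_0g(x_0))^{-1})$.
\item While $a^+\ne a_3$:
\begin{enumerate}[itemsep=1pt]
\item $\Move$ each point of $\mathcal A$ to the target $V_{a^+}$, with anchors $\mathcal B$ and parameter $a$.
\item $\Move$ each point of $\mathcal B$ to the target $V_{a^+}$, with anchors $\mathcal A$ and parameter $a^+$.
\item Set $a\gets a^+$.
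\end{enumerate}
\item $\Move$ one point of $\mathcal A$ to the target $V_{a_3}$, with anchors $\mathcal B$ and parameter $a$, and output it.
\end{enumerate}
If an anchor lies outside $\intk$, or the cost reaches the cap in \S\ref{sec:mainproof}, stop and output $x_0$.
\end{alg}

The two teams keep the coordinates independent of the point being moved. The last step may reduce $a$ by a large factor, but it uses anchors from before the reduction.

\subsubsection{Closeness of distributions}

The following two lemmas are proved in \S\ref{pf:path}.

\begin{lem}\label{lem:count}
Let $\mathcal S$ be the set of values taken by $a$ in Algorithm~\ref{alg:ipm}. Every $a\in\mathcal S$ satisfies $a-\alpha\ge1/(2q^2\nu)$, and so $a>a_3$. Moreover,
\[
|\mathcal S|=\Ot(\sqrt d)\qquad\text{and}\qquad\sum_{a\in\mathcal S}a^{-1/2}=\Ot\bigl(\sqrt{d/a_2}\bigr)\,.
\]
\end{lem}

\begin{lem}\label{lem:close}
(i) The initial Gaussian is within $\mathcal O(\delta)$ of $\mu_{a_0}$ in total variation. (ii) For $a\in\mathcal S$, $\mu_a$ is warm for $\mu_{a^+}$. (iii) $\dtv(\mu_{a_3},\pi)\le\delta$.
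\end{lem}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Ignore the cap for the moment. Consider a comparison run in which the initial points are exact samples from $\mu_{a_0}$, and the output of each $\Move$ is replaced by the exact sample $X^*$ of Definition~\ref{def:cost}. We build each coupling conditionally on the other $2k-1$ points. For anchors in the exceptional set of Proposition~\ref{prop:move}, we take $X^*$ to be an independent exact sample. By induction, the $2k$ points of the comparison run are always independent and have their intended laws. Lemma~\ref{lem:close}(ii) then shows that Proposition~\ref{prop:move} applies to every call.

There are $\Ot(\sqrt d)$ calls. By a union bound, the real and comparison runs coincide, and all the events of Definition~\ref{def:cost} hold, on an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le\Ot(\sqrt d)\,\delta\le\eps/4$. Each $a\in\mathcal S$ is the anchor parameter in at most $2k$ calls. Lemma~\ref{lem:count} therefore bounds $\E[\text{cost}\cdot\mathbf 1_{\mathcal G}]$ by
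\[
\mathsf C=\Ot\Bigl(\sum_{a\in\mathcal S}\frac{d+\sqrt{db_a}}{\sqrt a}\Bigr)
=\Ot\Bigl(\sqrt{d\kappa}\,|\mathcal S|+\bigl(d+\sqrt{d\kappa a_2}\bigr)\sqrt{\frac d{a_2}}\Bigr)
=\Ot\bigl(d\sqrt\kappa+d\sqrt\nu\bigr)\,,
\]
where we used $a_2\ge d/\nu$. The quantities inside the logarithms of Proposition~\ref{prop:move} are polynomial in $d\nu\kappa/\eps$, because $a'\ge\delta^2/\nu$ and $a_2/a_3\le d/\delta^2$.

Now cap the cost at $4\mathsf C/\eps$. By Markov's inequality, the cap is reached on $\mathcal G$ with probability at most $\eps/4$. With Lemma~\ref{lem:close}(iii), the total error is at most $\eps/4+\eps/4+\delta\le\eps$. The expected cost is at most $\mathsf C+\frac\eps4\cdot\frac{4\mathsf C}\eps=2\mathsf C$. Hessians are needed only at $x_0$ and at anchors, which is $\Ot(\sqrt d)$ points. Forming and factoring $S$ takes $\mathcal O(d^\omega)$ operations per anchor, and changing coordinates takes $\mathcal O(d^2)$ per evaluation.\qed

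\section{Examples}\label{sec:examples}

\subsection{Polytope sampling: Proof of Theorem~\ref{thm:polytope}}

Write $K=\{x:s_i(x)\ge0,\ i\in[m]\}$ with affine $s_i$. Here $m\ge d$, $\nu=m$, $\alpha=\beta=0$ and $\kappa=1$, and every $V_a$ is $a\phi$ plus an affine function. We keep Algorithm~\ref{alg:ipm} and change only the walk inside $\Move$.

\paragraph{One cushion per constraint.}
Consider a call with anchor law $\mu$, anchor parameter $a$, and target $V'=V_{a'}$, where $a'\le a$. We may take $b=a$. Work in the coordinates of $\Move$, and assume the three properties listed in the proof of Proposition~\ref{prop:move}. Let $t_i(x)=\ip{c_i,x}=1-s_i(x)/s_i(0)$ and $c_0=\nabla V'(0)$. Then
\[
V'=\sum_{i=0}^mV_i\,,\qquad V_0(x)=\ip{c_0,x}\,,\qquad V_i=a'\zeta(-t_i)\quad(i\ge1)\,.
\]
Since $V'\le H$ on the ball of radius $r$, we have $|c_0|\le H/r=\Ot(d/\sqrt a+\sqrt d)$. For $i\ge1$ we have $g(x)\succeq c_ic_i^\T/(1-t_i(x))^2$. The positive numbers $1-t_i(X_j)$, $j\in[k]$, sum to $k$. As $S=I$, it follows that
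\begin{equation}\label{eq:ci}
|c_i|^2=\frac6{ak}\sum_jc_i^\T g(X_j)^{-1}c_i\le\frac6{ak}\sum_j(1-t_i(X_j))^2\le\frac{6k}a\,.
\end{equation}

Let $\tilde V_0=V_0$. For $i\ge1$, let $\tilde V_i$ continue $V_i$ linearly beyond the value of $t_i$ at which $1/(1-t_i)=2+4B/a'$. Since $\Lambda_{V_i}=a'\zeta(t_i/(1-t_i))$, we have $\Lambda_{\tilde V_i}\ge B$ on the linear part. Every $\Lambda_{\tilde V_i}$ is non-negative, so Lemma~\ref{lem:trunc} applies to $\tilde V=\sum_i\tilde V_i$. Each $\tilde V_i$ has a polynomial Lipschitz constant and an exact oracle. We run Algorithm~\ref{alg:walk} on these $m+1$ terms, with $\gamma_0=1+|c_0|$ and $\gamma_i=1$ for $i\ge1$.

\paragraph{The Poincar\'e constant.}
Each $s_i(\bar X)$ is logconcave, with mean $\E_\mu s_i$ and variance at most $\var_\mu s_i$. Outside a further set of anchors of probability $\delta$, we thus have $|\E_\mu t_i|\le\log(em/\delta)\,|c_i|$ for all $i\ge1$. Lemma~\ref{lem:compare} and \eqref{eq:ci} give $a'\E_{\mu'}t_i^2=\Ot(1)$. As a function of $t_i$, the term $V_i$ satisfies $(\partial V_i)^2/\partial^2V_i=a't_i^2$. By \eqref{eq:bl} and Cauchy--Schwarz, for every $u\in\R^m$,
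\[
\var_{\mu'}\Bigl(\sum_{i\ge1}u_iV_i\Bigr)\le\sum_{i\ge1}u_i^2\,a'\E_{\mu'}t_i^2=\Ot(|u|^2)\,.
\]
Also $\cov\mu'\preceq CI$ and $\var_{\mu'}(V_0/\gamma_0)\lesssim1$. Since $z_i=(V_i-h_i)/\gamma_i$, the lift of $\mu'$ has covariance of norm $\Ot(1)$.

By Lemma~\ref{lem:trunc}, the set $\{\Lambda_{\tilde V}<B\}$ has $\tilde\mu$-measure at least $1-\delta$, and on it $\tilde\mu\le\mu'$ and $\tilde V_i=V_i$ for all $i$. The lifts of $\mu'$ and $\tilde\mu$ are therefore within $\delta$ in total variation. Both are logconcave, so Lemma~\ref{lem:compare} and \eqref{eq:kls} allow us to take $P=\Ot(1)$.

\paragraph{The number of flights.}
Let $\tau=\min(\frac12,a^{-1/2})$ and $i\ge1$. Every tangent line of $\tilde V_i$ is at most $a\tau^2$ at $t_i=\pm\tau$. This gives $\tau|\nabla\tilde V_i|\le|c_i|(a\tau^2+\Lambda_{\tilde V_i})$. Summing, and using \eqref{eq:ci} and Lemma~\ref{lem:trunc},
\[
\sum_{i\ge1}\E_{\tilde\mu}|\nabla\tilde V_i|\le\sqrt{\frac{6k}a}\Bigl(ma\tau+\frac{d+H}\tau\Bigr)=\Ot\Bigl(m+\frac d{\sqrt a}\Bigr)\,.
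\]
Thus $\Gamma=\Ot(m+d/\sqrt a)$. As in Proposition~\ref{prop:move}, Theorem~\ref{thm:walk} shows that the call has error $\mathcal O(\delta)$. By Lemma~\ref{lem:count}, all calls together use $\Ot(m\sqrt d+d\sqrt m)=\Ot(m\sqrt d)$ flights.

\paragraph{Per-step implementation.}
We use the Gram-matrix update for billiards of \citet{CFTZ21}. For each set of anchors, compute $S$, the matrix $(\ip{c_i,c_j})_{0\le i,j\le m}$, and a left inverse of $x\mapsto(\ip{c_i,x})_i$. This takes $\Ot(m^2d^{\omega-2})$ operations.

During a round, store only $\ip{c_i,x}$, $z_i$ and their time derivatives. Every rate can be evaluated from these numbers in $\mathcal O(1)$ operations. A reflection at wall $i$ changes the $x$-velocity by a multiple of $c_i$, so one column of the Gram matrix updates the state in $\mathcal O(m)$ operations. Each flight thus costs $\Ot(m)$ in expectation. Starting a round and recovering $x$ at its end cost $\mathcal O(md)$. The total is
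\[
\Ot\bigl(\sqrt d\cdot m^2d^{\omega-2}+m\cdot m\sqrt d\bigr)=\Ot(m^2d^{\omega-3/2})\,.
\]
The coupling and the cap in \S\ref{sec:mainproof} apply unchanged, with arithmetic operations as the cost.\qed

\medskip
For uniform sampling, $x_0$ is an approximate analytic center. Path following finds it in $\Ot(m^{3/2}d^{\omega-1})$ operations, with a logarithmic dependence on the aspect ratio of $K$ about a given interior point \citep{NN94,GSTY26}. This is within the bound above.

\subsection{Conic constraints and structured potentials}

Self-concordant barriers are closed under sums, with parameters adding, and under affine substitution \citep{NN94}. Theorem~\ref{thm:main} needs nothing more, so the usual barriers of optimization apply without rescaling.

\paragraph{PSD cone.}
For $p\times p$ matrices $X\succeq0$ subject to $m$ linear inequalities, the standard barrier has $\nu=p+m$. Uniform and exponential sampling take $\Ot(p^2\sqrt{p+m})$ evaluations. Using the barrier of \citet{LS19} for the linear constraints gives $\nu=\Ot(p^2)$, and hence $\Ot(p^3)$ evaluations of that barrier. More generally, a spectrahedron in $\R^d$ defined by one $p\times p$ matrix inequality takes $\Ot(d\sqrt p)$ evaluations.

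\paragraph{Quadratic constraints and potentials.}
A second-order cone contributes $2$ to $\nu$, and an ellipsoid or the epigraph of a convex quadratic contributes $1$. Uniform, exponential and Gaussian sampling under $m\ge1$ linear, ellipsoidal or second-order cone constraints therefore take $\Ot(d\sqrt m)$ evaluations.

\paragraph{Entropy and log-determinant potentials.}
The epigraph of $x\log x$ has a barrier with parameter $2$. The potential $\sum_ix_i\log x_i$ on a polytope thus takes $\Ot(d\sqrt{m+d})$ evaluations. A term $-\log\det X$ in the potential needs no epigraph, since it gives $\alpha=0$, $\beta=1$ and $\kappa\le1+\nu$. The opening example of \citet{KV24} has such a term, a linear term, a norm, a squared norm and $m$ linear constraints. Its bound drops from $\Ot(p^2(m+p^3))$ to $\Ot(p^2\sqrt{m+p})$.

\section{Proofs}\label{sec:proofs}

\subsection{Mixing of the bouncing walk (\S\ref{sec:walk})}\label{pf:walk}

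Let $U_i=w(h_i)$ and $\eta'=2M\eta$. If $\ell$ is the oracle's answer at $x$, put $\hat U_i(y)=w(\ell(x)-\gamma_iz_i)$, so that $U_i-\eta'\le\hat U_i\le U_i$. The function $y'\mapsto w(\ell(x')-\gamma_iz_i')$ is a convex minorant of $U_i$, and its gradient at $y$ is $\hat F_i(y)$. Hence
\begin{equation}\label{eq:subgrad}
U_i(y')\ge U_i(y)-\eta'+\ip{\hat F_i(y),y'-y}\qquad\text{for all }y,y'\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We use that convex functions are nearly linear on average, as in \citet{LSV18}. Fix a coordinate $j$ and $0<s\le1/\bar L$. Write $\Delta^2U(y)=U(y+se_j)+U(y-se_j)-2U(y)$. Apply \eqref{eq:subgrad}, and the same inequality for $F_i$, at $y'=y\pm se_j$. The $j$-th coordinates of $\hat F_i$ and $F_i$ then lie in a common interval of length $(\Delta^2U_i+2\eta')/s$.

Note that $\sum_i\Delta^2U_i=\Delta^2W$. The increment $Z=W(y\pm se_j)-W(y)$ satisfies $|Z|\le\bar Ls\le1$ and $\E_{\bar\mu}e^{-Z}=1$. Since $e^{-Z}\le1-Z+Z^2$, we get $\E Z\le\bar L^2s^2$. Summing over $i$ and $j$ gives $\E\mathsf e\le n(2\bar L^2s+2N\eta'/s)$. The choice $s=\sqrt{N\eta'}/\bar L$ yields $\E\mathsf e\le4n\bar L\sqrt{N\eta'}$, and we conclude from $\mathsf e\le2\bar L$. If $\eta=0$, then $\mathsf e=0$.
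\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Each type $j$ of jump has a bounded field $G_j(y)$, namely $F_0$ or some $\hat F_i$, and the rate $\mathsf r_j(y,v)=\ip{G_j,v}_+$. It applies to $v$ an orthogonal involution $R_j(y)$ that changes the sign of $\ip{G_j,v}$. Since $|v_s|\le|v_0|+s|\gamma|$, there are almost surely finitely many jumps in finite time. Put $\mathsf r=\sum_j\mathsf r_j$ and $\mathcal H=W(y)+|v|^2/2$. The energy $\mathcal H$ is unchanged at jumps. Because $\sum_jG_j=\nabla W-\gamma$, during a flight
\begin{equation}\label{eq:energy}
\frac{\mathrm d\mathcal H}{\mathrm ds}=\ip{\nabla W-\gamma,v}=\mathsf r(y,v)-\mathsf r(y,-v)\,.
\end{equation}

Fix the times and types of the jumps in $[0,t]$. The map $(y_0,v_0)\mapsto(y_t,-v_t)$ is a composition of flights and orthogonal maps of the velocity, so it preserves Lebesgue measure. Its inverse is the same map for the reversed list of jumps. Started from $\Pi$, the path has density proportional to
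\[
e^{-\mathcal H(y_0,v_0)}\,\exp\Bigl(-\int_0^t\mathsf r(y_s,v_s)\dd s\Bigr)\prod_{\text{jumps}}\mathsf r_j(y,v^-)\,,
\]
where $v^-$ is the velocity just before the jump. The reversed path $(y_{t-s},-v_{t-s})$ has the same product of jump rates, because $\mathsf r_j(y,-R_jv^-)=\mathsf r_j(y,v^-)$. By \eqref{eq:energy}, it also has the same product of the first two factors. Integrating over all lists of jumps shows that $(y_t,-v_t)\sim\Pi$, and $\Pi$ is even in $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bochner}]
If the $V_i$ are smooth, integration by parts gives Bochner's identity
\[
\int(\mathcal Lu)^2e^{-W}=\int\bigl(|\nabla^2u|_F^2+\nabla u^\T\nabla^2W\,\nabla u\bigr)e^{-W}\,.
\]
Here $\nabla^2W\succeq\sum_iw''(h_i)\nabla h_i\nabla h_i^\T$, by convexity of $h_i$ and $w'>0$. In general, mollify the $V_i$ and pass to the limit on the support of $u$. The second inequality follows from
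\[
\|\nabla u\|^2=-\E[(u-\E u)\mathcal Lu]\le\sqrt P\,\|\nabla u\|\,\|\mathcal Lu\|\,.
\]

For density we follow the standard argument, see \citet{CFM04}. Suppose that $\rho\in L^2(\bar\mu)$ is orthogonal to every $\mathcal Lu$. Then $\varphi=\rho e^{-W}\in L^2_{\rm loc}$ satisfies $\tr\nabla^2\varphi=-\operatorname{div}(\varphi\nabla W)$ as a distribution, and the right side lies in $H^{-1}_{\rm loc}$. Thus $\varphi$ and $\rho$ belong to $H^1_{\rm loc}$, and $\E\ip{\nabla\rho,\nabla u}=0$ for all compactly supported $u\in H^1$. Taking $u=\theta^2\rho$ for a cutoff $\theta$ gives $\E[\theta^2|\nabla\rho|^2]\le4\,\E[\rho^2|\nabla\theta|^2]$. Let $\theta\uparrow1$ with $\sup|\nabla\theta|\to0$ to see that $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Along the parabola, let $u(s)=U_i(y_s)$, $\hat u(s)=\hat U_i(y_s)$ and $\mathsf r(s)=\ip{\hat F_i(y_s),v_s}$. The height $z_i$ is concave in $s$ and $x$ is affine in $s$, so $u$ is convex. Since $\ip{\hat F_i,\gamma}<0$, inequality \eqref{eq:subgrad} gives
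\begin{equation}\label{eq:line}
u(s')\ge u(s)-\eta'+(s'-s)\,\mathsf r(s)\qquad\text{for all }s,s'\,,
\end{equation}
where $\eta'\le\frac18$.

At the current time $s<T$, find the largest $\tau\in\{T,T/2,T/4,\dots\}$ with $\hat u(s+2\tau)-\hat u(s+\tau)\le1$. By \eqref{eq:line} with $s'=s+2\tau$ and convexity, $\mathsf r\le(1+2\eta')/\tau\le2/\tau$ on the window $[s,s+\tau]$. Simulate the arrivals in this window by thinning a Poisson process of rate $2/\tau$, which takes two calls in expectation. Stop at the first arrival. If there is none, advance $s$ by $\tau$, and stop once $s\ge T$. This simulation is exact.

On $[0,3T]$, the function $u$ is Lipschitz with constant $3ML(|v|+3T|\gamma|)$. So only $J_0=\mathcal O(\log(2+nMLT(1+|v|)))$ lengths $\tau$ can occur, and finding each window takes $\mathcal O(J_0)$ calls. The length $T$ is used at most once. Suppose that a length $\tau<T$ is first used at time $s$. The test failed for $2\tau$, so $u(s+4\tau)-u(s+2\tau)\ge1-\eta'$. For $s_1\ge s+4\tau$, convexity and \eqref{eq:line} give
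\[
\mathsf r(s_1)\ge\frac{u(s_1)-u(s_1-2\tau)-\eta'}{2\tau}\ge\frac1{4\tau}\,.
\]
At most four windows of length $\tau$ start in $[s,s+4\tau)$, and each later one contains an arrival with probability at least $1-e^{-1/4}$. Each length is thus used $\mathcal O(1)$ times in expectation, for a total of $\mathcal O(J_0^2)$ calls.
\end{proof}

\subsection{Sampling IPM (\S\ref{sec:ipm})}

\subsubsection{Comparison and truncation}\label{pf:move}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\sigma^2=\E_\mu\ell^2$ and $\sigma'^2=\var_{\mu'}\ell$. Chebyshev's inequality gives $\mu(|\ell|\le3\sigma)\ge\frac89$, so $\mu'(|\ell|\le3\sigma)\ge\frac29$. The density of $\ell$ under $\mu'$ is at most $1/\sigma'$, and hence $\sigma'\le27\sigma$. The set $\{|\ell-\E_{\mu'}\ell|\le3\sigma'\}$ has $\mu'$-measure at least $\frac89$, so it meets $\{|\ell|\le3\sigma\}$. Therefore $|\E_{\mu'}\ell|\le84\sigma$.
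\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Consider a ray from the origin. We have $\tilde V=V\ge-H$ on it until $\Lambda_{\tilde V}$ reaches $B$. If this happens at a point $x$, then $\ip{\nabla\tilde V(x),x}=B+\tilde V(x)\ge B-H>0$, so $\tilde V$ increases to infinity beyond $x$. If it never happens, then $\tilde V=V$ on the ray, and $V$ tends to infinity because $e^{-V}$ is integrable. Thus $\tilde V\ge-H$, and $\tilde V$ is coercive.

Integration by parts gives $\E_{\tilde\mu}\Lambda_{\tilde V}=d-\E_{\tilde\mu}\tilde V\le d+H$. By Markov's inequality, $\tilde\mu(\Lambda_{\tilde V}<B)\ge1-\delta$. It follows that $(1-\delta)\int e^{-\tilde V}\le\int e^{-V}\le\int e^{-\tilde V}$, which implies the two density comparisons.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
Write $\Lambda=\Lambda_V$, and let $\ell_x$ be the tangent plane of $V$ at $x$. Call $x\in\intk$ \emph{admissible} if $\Lambda(x)\le B$. Since $\ell_x\le H$ on the ball of radius $r$, we have $r|\nabla V(x)|\le H+\Lambda(x)$. Points with $|x|\le r/2$ are admissible, since $\Lambda(x)\le V(2x)-2V(x)\le3H$ there.

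By \eqref{eq:sc-low}, $\Lambda(x)\ge aD_\phi(0,x)\ge a\zeta(\|x\|_x)$. At admissible points, \eqref{eq:zeta} therefore gives $\|x\|_x^2\le4B/a+16B^2/a^2$. By \eqref{eq:sc-up}, the admissible points on a ray cannot approach $\partial K$. Also, while $tx$ is admissible and non-zero,
\begin{equation}\label{eq:Lder}
0<\frac{\mathrm d\Lambda(tx)}{\mathrm d\log t}\le b\|tx\|_{tx}^2\le L_0:=\frac ba\Bigl(4B+\frac{16B^2}a\Bigr)\,.
\end{equation}
Hence every inadmissible $x\in\R^d$ has a unique $t^*\in[r/2|x|,1)$ with $\Lambda(t^*x)=B$.

Let $x$ be inadmissible and $0<t\le t^*$. Any admissible tangent plane $\ell$ satisfies $t\ell(x)=\ell(tx)-(1-t)\ell(0)\le V(tx)+(1-t)B$. For $\ell=\ell_{tx}$, the same identity gives $t\ell_{tx}(x)=V(tx)+(1-t)\Lambda(tx)$. Consequently,
\begin{equation}\label{eq:gaperr}
0\le\tilde V(x)-\ell_{tx}(x)\le\frac{B-\Lambda(tx)}t\,.
\end{equation}
Taking $t=t^*$ shows that $\tilde V=\ell_{t^*x}$ on the ray beyond $t^*x$. A supporting plane of $\tilde V$ at $x$ agrees with $\tilde V$ on that part of the ray. It then touches $V$ at $t^*x$, so it equals $\ell_{t^*x}$. At an admissible $x$, we have $\tilde V(x)=V(x)$ and $\tilde V\le V$, so the only supporting plane is $\ell_x$. Thus $\tilde V$ is differentiable everywhere, hence $C^1$. Moreover, $\Lambda_{\tilde V}$ equals $\Lambda$ at admissible points and $B$ elsewhere. This proves the claims about $\tilde V$.

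The oracle returns $\ell_x$ at an admissible $x$. Otherwise it bisects on $\log t\in[\log(r/2|x|),0]$, keeping the lower endpoint admissible, until the interval has length at most $\eta r/(2|x|L_0)$. It returns $\ell_{tx}$ at the lower endpoint, which is $\eta$-accurate by \eqref{eq:Lder} and \eqref{eq:gaperr}.
\end{proof}

\subsubsection{The central path}\label{pf:path}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
In Phases 1 and 2, a full step multiplies $a$ by $1-1/(2Cq\sqrt d)$, and $a_0/a_2$ is polynomial in $d\nu\kappa/\delta$. These phases have $\Ot(\sqrt d)$ steps, each with $a\ge a_2$, so they satisfy all the claims.

In Phase 3, $s(a)=\sqrt{a/\nu}/2q$. A step other than the last has $a\ge a-\alpha>2s(a)$, which forces $a>1/(q^2\nu)$. Hence $a^+-\alpha>s(a)>1/(2q^2\nu)$. Such a step decreases $\sqrt{a-\alpha}$ by at least $s(a)/(2\sqrt a)=1/(4q\sqrt\nu)$. As $\sqrt{a_2-\alpha}=\sqrt{d/\nu}$, Phase 3 has at most $4q\sqrt d+1$ steps.

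For a step other than the last, $a^{-1/2}=2q\sqrt\nu\,s(a)/a\le2q\sqrt\nu\log(a/a^+)$. These logarithms sum to at most $\log(2q^2d)$, and the last step has $a^{-1/2}\le q\sqrt{2\nu}$. So the sum of $a^{-1/2}$ over Phase 3 is $\Ot(\sqrt\nu)$. It is also $\Ot(\sqrt{d/\alpha})$, since $a\ge\alpha$. The smaller of these bounds is $\Ot(\sqrt{d/a_2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Each phase is an affine family in $a$, and we extend it to all larger $a$ by the same formula. We first show that within each family
\begin{equation}\label{eq:var}
\var_{\mu_a}(\partial_aV_a)\le\sigma(a)^2\,.
\end{equation}
In Phase 3, \eqref{eq:bl} gives $\var_{\mu_a}\phi\le\nu/a$. In Phase 2, $\partial_aV_a=V_a/a$, and \eqref{eq:level} gives $d/a^2$.

In Phase 1, let $\xi_0=\nabla V_a(x_0)=\frac{a_1}{a_2}\nabla\psi(x_0)$. Since $\frac{a_1}{a_2}\cdot\frac d\nu\le256d$, condition \eqref{eq:center} gives $\|\xi_0\|_{x_0}^*\le16\sqrt d\le\sqrt{a_1}$. By \eqref{eq:sc-low}, \eqref{eq:zeta} and $a\ge256$,
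\begin{align*}
aD(x)&\le V_a(x)-V_a(x_0)-\ip{\xi_0,x-x_0}\\
&\le V_a(x)-\min V_a+\sqrt a\,\bigl(2\sqrt{D(x)}+4D(x)\bigr)\le V_a(x)-\min V_a+4+\tfrac12aD(x)\,.
\end{align*}
Thus $aD\le2(V_a-\min V_a)+8$. By \eqref{eq:level}, $\E_{\mu_a}[aD]\le10d$ and $\E_{\mu_a}[(aD)^2]\lesssim d^2$. The second inequality in \eqref{eq:sc-low} and \eqref{eq:zeta} give $\|\nabla D(x)\|_x^{*2}\le4D+16D^2$. As $a\ge d$, \eqref{eq:bl} yields
\[
\var_{\mu_a}D\le\frac1a\,\E_{\mu_a}[4D+16D^2]\lesssim\frac d{a^2}\,.
\]
This proves \eqref{eq:var}.

\emph{(i)} Let $R^2=40d/\delta$, $t=\|x-x_0\|_{x_0}$ and $\Omega=\{t\le R/\sqrt{a_0}\}$. Outside $\Omega$ we have $a_0D\ge R^2/4=10d/\delta$. By Markov's inequality, both $\mu_{a_0}$ and the Gaussian give $\Omega^c$ mass at most $\delta$. On $\Omega$ we have $t\le\frac12$, so $|D-t^2/2|\le t^3$ and $D\le t^2$ by \eqref{eq:sc-low} and \eqref{eq:sc-up}. Since $a_0g\preceq\nabla^2V_{a_0}\preceq(a_0+\kappa a_1)g$, on $\Omega$
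\[
\bigl|V_{a_0}(x)-V_{a_0}(x_0)-\tfrac12a_0t^2\bigr|\le\sqrt{a_1}\,t+a_0t^3+\kappa a_1t^2\le3\delta\,.
\]
The two laws are therefore within $\mathcal O(\delta)$ in total variation.

\emph{(ii)} Let $s=a-a^+\le1/(q\sigma(a))$, and put $Z(t)=\log\int e^{-V_{a+t}}$ within the current family. Then $Z''(t)\le\sigma(a+t)^2$ by \eqref{eq:var}, and
\begin{align}
\log\E_{\mu_a}\Bigl(\frac{\mathrm d\mu_a}{\mathrm d\mu_{a-s}}\Bigr)^q&=Z(qs)-(q+1)Z(0)+qZ(-s)\nonumber\\
&=\int_0^{qs}(qs-t)Z''(t)\dd t+q\int_0^s(s-t)Z''(-t)\dd t\le\Bigl(\frac{q^2}2+2q\Bigr)s^2\sigma(a)^2\,.\label{eq:renyi}
\end{align}
To bound the last integral, we used $s\le a/2$ in Phases 1 and 2, and $(s-t)/(a-t)\le s/a$ in Phase 3. As $q\ge4$, the right side is at most $1$. Markov's inequality gives $\mu_a(\mathrm d\mu_a/\mathrm d\mu_{a^+}>2)\le e2^{-q}\le\delta$.

\emph{(iii)} The computation \eqref{eq:renyi} is also valid with $q=1$, $a=a_3$ and $s=\delta^2/\nu$, because $Z$ is continuous at $-s$ by dominated convergence. Since $s\le a_3$, it gives $\log(1+\chi^2(\mu_{a_3}\|\pi))\le\frac52\nu s=\frac52\delta^2$. We conclude from $\dtv\le\frac12\sqrt{\chi^2}$.
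\end{proof}

\end{document}
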